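# Rigidity at every distance from an odd-dimensional soul, and Tapp's flat cylinder question

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tapp proved that an odd-dimensional soul contains a geodesic with a parallel normal plane whose normal curvature vanishes along it. He asked whether the cylinders obtained by exponentiating this plane are flat. We extend his theorem from the soul to every distance, with no symmetry assumption: each ruling of each cylinder carries a non-radial parallel vertical Jacobi field. We also answer his question. The answer is yes in codimension two and no in every higher codimension. In infinitely many codimensions it can fail for every choice of geodesic and plane. Finally, we obtain totally geodesic flats under hypotheses weaker than rotational symmetry.

## 1. Introduction

Let $M$ be a complete open manifold with $\sec\ge0$. Let $\Sigma$ be a soul, of dimension $n$ and codimension $k\ge2$. Write $E\to\Sigma$ for its normal bundle and $\pi:M\to\Sigma$ for the Sharafutdinov retraction. Put
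$$N_r=\{x:d(x,\Sigma)=r\},\qquad F_p(r)=N_r\cap\pi^{-1}(p).$$
Fix $r_0>0$ such that the normal exponential map embeds $\{|u|<r_0\}$ and $N_r$ is convex for $0<r<r_0$ [GW]. These $N_r$ have $\sec\ge0$.

A *triple* $(\gamma,V,W)$ consists of a unit speed geodesic $\gamma:\mathbb R\to\Sigma$ and parallel orthonormal normal fields $V,W$ along it. The triple is *null* if $R(V,W)\gamma'\equiv0$. Its cylinder $C_r$ is parametrized by
$$\sigma(t,\theta)=\exp\big(r\cos\theta\,V(t)+r\sin\theta\,W(t)\big).$$
The curves $\theta=\text{const}$ are geodesics, called *rulings*. Following Tapp, we call $C_r$ *flat* if the Jacobi field $\partial_\theta\sigma$ is parallel along every ruling.

### Previous results

* **Tapp [T].** If $n$ is odd, there is a null triple with $\langle R(V,W)W,V\rangle$ constant. If all fibers of $\pi$ are rotationally symmetric, its cylinders are flat and the fibers along $\gamma$ are isometric. Question 1.2 of [T] asks whether $C_r$ must be flat for small $r$ without this symmetry.
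* **Sperança [S1, Theorem 1].** A compact manifold with a Riemannian foliation of odd codimension and bounded holonomy has a plane of nonpositive curvature. In particular, for odd $n$ and small $r$, $N_r$ has a plane of zero curvature. Li and Petersen [LP] recently showed that bounded holonomy cannot be omitted from this theorem.
* **Wilking [W, Corollary 6].** A horizontal vector of $\pi$ and a vertical vector perpendicular to the holonomy orbit span a totally geodesic flat. When the normal holonomy is transitive on the unit sphere, these are just Perelman's radial flats.

### New results

For $u\in E_p$, let $L_u$ be the differential at $u$ of $\exp:E_p\to\pi^{-1}(p)$. Then $Q(u)=L_u^*L_u$ is the fiber metric in normal coordinates. Given a triple, let $\Pi=\operatorname{span}(V,W)$, and let $u\mapsto u^\dagger$ be the rotation of $\Pi$ taking $V$ to $W$. Thus $\partial_\theta\sigma=L_uu^\dagger$.

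**Theorem A.** *Suppose $n$ is odd. Let $(V_0,W_0)$ be any orthonormal pair of normal vectors, and let $\mathcal O$ be the closure of the set of its parallel translates along curves in $\Sigma$. Then there is a null triple with $(V(t),W(t))\in\mathcal O$ for all $t$.*

*Moreover, for any $n$, every null triple has the following properties.*

1. *For every $r>0$, every ruling of $C_r$ carries a nonzero parallel Jacobi field that is vertical and perpendicular to the radial direction.*
2. *For $r<r_0$, one such field along the ruling $\exp u(t)$ is $\Theta=(L_u^*)^{-1}u^\dagger$. It is also a parallel Jacobi field of $N_r$.*
3. *If $u,w$ are parallel sections of $\Pi$ and $|u|<r_0$, then $Q(u)^{-1}w$ is parallel along $\gamma$. The vector fields $R(V,W)W$ and $R(W,V)V$ are parallel.*

Theorem A contains Tapp's main theorem. Item 2 says that his question has a positive answer once $\partial_\theta$ is replaced by the metric dual of $d\theta$. The question as posed has the following answer.

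**Theorem B.**

1. *If $k=2$ or $n=1$, then for every null triple all cylinders $C_r$ are flat, and the fibers along $\gamma$ are isometric.*
2. *For every odd $n\ge3$ and every $k\ge3$, there is a complete metric with $\sec\ge0$ on $S^n\times\mathbb R^k$ and a null triple, of constant vertical curvature, such that $C_r$ is non-flat for all sufficiently small $r>0$.*
3. *If in addition $k\equiv0$ or $1\pmod4$, the metric can be chosen so that every triple has $C_r$ non-flat for all sufficiently small $r>0$. The threshold for $r$ may depend on the triple.*

Thus already on $S^3\times\mathbb R^4$, a better choice of triple cannot rescue the statement.

**Theorem C.** *Let $n$ be odd and $0<r<r_0$. Each of the following conditions implies that there is a totally geodesic isometric immersion $\mathbb R^2\to N_r$.*

* *(a) $k=2$ and $r$ is sufficiently small.*
* *(b) The map $\exp u\mapsto\exp(-u)$ is an isometry of each $F_p(r)$.*
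* *(c) The identity component of the normal holonomy group at each $p$ acts isometrically on $F_p(r)$.*

Rotational symmetry implies both (b) and (c). In that case the flat constructed for (c) is a cylinder $C_r$. This confirms, for a suitable triple, Tapp's suggestion that $C_r$ might be totally geodesic in $N_r$.

Our last theorem upgrades Sperança's single plane to a parallel Jacobi field along a whole geodesic.

**Theorem D.** *Let $N$ be compact with $\sec\ge0$. Suppose $N$ has a Riemannian foliation with leaves of positive dimension, odd codimension, and bounded holonomy. Then the closure of every dual leaf contains a complete horizontal geodesic carrying a nonzero parallel vertical Jacobi field.*

Here a *dual leaf* is the set of points reachable from a given point by horizontal curves. *Bounded holonomy* means that there is a constant $C$ with $|\xi(1)|\le C|\xi(0)|$ for every holonomy field $\xi$ along every horizontal curve.

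Dual holonomy fields, identity (2) below, and the idea of maximizing their length are due to Sperança [S1]. The additional step is Lemma 2(b), which propagates a condition at one maximum point along an entire geodesic.

## 2. Dual holonomy fields

In this section the ambient manifold is complete and has $\sec\ge0$. Write $K(a,b)=\langle R(a,b)b,a\rangle$. Since $R(\cdot,b)b$ is symmetric and positive semidefinite,
$$K(a,b)=0\quad\Longrightarrow\quad R(a,b)b=0.\tag{1}$$

We need a standard form of the Rauch–Berger comparison theorem.

**Lemma 1.** *Let $J$ be a Jacobi field along a unit speed geodesic $c$, with $J'(0)=0$. For small $\delta>0$ we have $|J(t)|\le|J(0)|$ on $[-\delta,\delta]$. If equality holds throughout, then $J$ is parallel there. On a compact manifold, $\delta$ can be chosen uniformly.*

*Proof.* Let $\mathcal J$ be the Jacobi tensor with $\mathcal J(0)=I$ and $\mathcal J'(0)=0$. Choose $\delta$ so that $\mathcal J$ is invertible on $[-\delta,\delta]$. The tensor $U=\mathcal J'\mathcal J^{-1}$ is symmetric, with $U(0)=0$ and
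$$U'=-U^2-R(\cdot,c')c'\le0.$$
So $U\le0$ for $t\ge0$, and $U\ge0$ for $t\le0$. Since $J'=UJ$, the inequality follows. If $|J|$ is constant, then $\langle UJ,J\rangle=0$. As $U$ is semidefinite, $UJ=0$. ∎

Now consider a Riemannian submersion or foliation. For horizontal $X,Y$ and vertical $\xi$, set
$$A_XY=\tfrac12[X,Y]^v,\qquad S_X\xi=-(\nabla_\xi X)^v.$$
The operator $S_X$ is symmetric. Let $A_X^*$ be the adjoint of $A_X$. Along a horizontal curve $c$, write $A^*=A^*_{c'}$ and $S=S_{c'}$.

*Holonomy fields* $\xi$ and *dual fields* $\nu$ are the vertical solutions of
$$\xi'=-A^*\xi-S\xi,\qquad \nu'=-A^*\nu+S\nu.$$
Holonomy fields are the variation fields of horizontal lifts of a fixed curve in a local quotient. Along geodesics they are therefore Jacobi fields. A vertical field $\nu$ is dual exactly when $\langle\nu,\xi\rangle$ is constant for every holonomy field $\xi$.

Along a horizontal geodesic, every dual field satisfies
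$$\tfrac12(|\nu|^2)''=K(c',\nu)+3|S\nu|^2-|A^*\nu|^2.\tag{2}$$
To verify this at $t_0$, take the holonomy field with $\xi(t_0)=\nu(t_0)$. Since $\langle\xi,\nu\rangle$ is constant, at $t_0$ we have
$$\tfrac12(|\xi|^2)''+\tfrac12(|\nu|^2)''=\tfrac12(|\xi-\nu|^2)''=4|S\nu|^2.$$
The Jacobi equation gives $\tfrac12(|\xi|^2)''=|A^*\nu|^2+|S\nu|^2-K(c',\nu)$ there. Subtracting proves (2).

**Lemma 2.** *Let $\nu\ne0$ be a dual field along a unit speed horizontal geodesic defined on $\mathbb R$. Either of the following conditions implies that $\nu$ is a parallel holonomy field and $A^*\nu\equiv0$.*

* *(a) $A^*\nu(t)=0$ for all $t$.*
* *(b) $A^*\nu(0)=0$, and $|\nu(t)|\le|\nu(0)|$ for all $t$.*

Part (a) is essentially known; compare [W, Corollary 10], [S2] and [CGS].

*Proof.* (a) Let $f=|\nu|>0$. From $ff'=\langle S\nu,\nu\rangle$ we get $|f'|\le|S\nu|$. Then (2) gives $ff''\ge2(f')^2$, that is, $(1/f)''\le0$. A positive concave function on $\mathbb R$ is constant. Now (2) forces $S\nu=0$. Hence $\nu'=0$, and $\nu$ also solves the holonomy equation.

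(b) The set
$$I=\{t:\ |\nu(t)|=|\nu(0)|,\ A^*\nu(t)=0\}$$
is closed and contains $0$. Let $t_0\in I$. The left side of (2) is nonpositive at $t_0$, so $S\nu(t_0)=0$. The holonomy field $\xi$ with $\xi(t_0)=\nu(t_0)$ therefore has $\xi'(t_0)=0$. By Lemma 1, for $t$ near $t_0$,
$$|\nu(0)|^2=\langle\xi(t),\nu(t)\rangle\le|\xi(t)|\,|\nu(t)|\le|\nu(0)|^2.$$
So near $t_0$ both fields have length $|\nu(0)|$, and $\xi=\nu$. By the equality case of Lemma 1, this field is parallel, and in particular $A^*\nu=0$ there. Thus $I$ is open, so $I=\mathbb R$ and the conclusion follows. ∎

**Proof of Theorem D.** Choose a nonzero vertical vector at a point of the given dual leaf. Let $\mathcal K$ be the closure of the set of its images under dual transport along horizontal curves.

Dual transport is the inverse adjoint of holonomy transport, and curves can be reversed. Bounded holonomy therefore makes $\mathcal K$ compact and disjoint from the zero section. By continuous dependence on initial data, $\mathcal K$ is invariant under dual transport along horizontal geodesics.

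Choose $w\in\mathcal K$ of greatest length. The skew form $(X,Y)\mapsto\langle A_XY,w\rangle$ is defined on an odd-dimensional space. So $A_X^*w=0$ for some horizontal unit vector $X$. Apply Lemma 2(b) along the geodesic with initial velocity $X$. The resulting field stays in $\mathcal K$, so the geodesic stays in the closure of the dual leaf. ∎

## 3. Rigidity around the soul

We use Perelman's theorem [P]:

* The map $\pi$ is a Riemannian submersion, and $\pi(\exp u)=p$ for $u\in E_p$.
* If $u(t)$ is a parallel normal field along a geodesic $\gamma$ of $\Sigma$, then $(s,t)\mapsto\exp(su(t))$ is a totally geodesic flat. Its $t$-curves are horizontal geodesics lifting $\gamma$.

The map $\pi$ is smooth by [W, Corollary 4]. We record three consequences.

First, (1) gives $R(X,U)U=0$ for $X$ tangent and $U$ normal to $\Sigma$. Hence $\langle R(X,U)V,W\rangle$ is alternating in the normal vectors $U,V,W$, and so it vanishes by the Bianchi identity. Thus $R(V,W)X$ is tangent and $R(W,V)V$ is normal.

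Second, $\exp:E\to M$ takes horizontal lifts for the normal connection to horizontal lifts for $\pi$. The curvature of the normal connection is $R(X,Y)|_E$, because $\Sigma$ is totally geodesic. Taking brackets, and identifying horizontal vectors with their projections, we get the standard formula
$$A_XY=-\tfrac12L_uR(X,Y)u\qquad\text{at }\exp u.\tag{3}$$
This does not require $L_u$ to be invertible.

Third, if $u,z$ are parallel normal fields along $\gamma$, then $L_{u(t)}z(t)$ is a holonomy field along $c_u(t)=\exp u(t)$. Consequently,
$$\nu\text{ is dual along }c_u\quad\Longrightarrow\quad L_{u(t)}^*\nu(t)\text{ is parallel along }\gamma.\tag{4}$$
The converse holds when $|u|<r_0$.

Identify the normal spaces along $\gamma$ with $E_{\gamma(0)}$ by parallel transport, and define
$$\mathfrak m_\gamma=\operatorname{span}\{R(\gamma'(t),Y)|_E:\ t\in\mathbb R,\ Y\in T_{\gamma(t)}\Sigma\}\subset\mathfrak{so}(E_{\gamma(0)}).$$
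A triple is null exactly when $\mathfrak m_\gamma V\perp W$. By skew-symmetry, this is equivalent to $\mathfrak m_\gamma\Pi\perp\Pi$.

**Proposition 3.** *Let $u\in E_{\gamma(0)}$. The holonomy field along $c_u$ with initial value $w$ is parallel if and only if*
$$w\perp L_u(\mathfrak m_\gamma u).$$
*In particular, for any triple, $C_r$ is flat if and only if*
$$\langle Q(u)u^\dagger,\eta u\rangle=0\quad\text{for all }\eta\in\mathfrak m_\gamma\text{ and all }u\in\Pi(0)\text{ with }|u|=r.\tag{5}$$

*Proof.* Let $\nu$ be the dual field with initial value $w$. By (3) and (4),
$$\langle A^*\nu(t),Y\rangle=-\tfrac12\langle L_{u(0)}^*w,\ R(\gamma'(t),Y)u\rangle.$$
So the stated condition is equivalent to $A^*\nu\equiv0$. If it holds, Lemma 2(a) shows that $\nu$ is a parallel holonomy field.

Conversely, a parallel holonomy field $\xi$ has $A^*\xi=0$ and $S\xi=0$. It is therefore dual, and equals $\nu$.

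Taking $w=L_uu^\dagger$ gives (5). ∎

**Proof of Theorem A.** The set $\mathcal O$ is compact and invariant under parallel transport. Fix $0<a<r_0$. Choose $(V,W)\in\mathcal O$, say over $p$, maximizing the continuous function
$$(V,W)\longmapsto\big|(L_{aV}^*)^{-1}W\big|.$$
Since $n$ is odd, the skew endomorphism $R(V,W)$ of $T_p\Sigma$ kills a unit vector $X$. Let $\gamma$ be the geodesic with $\gamma'(0)=X$, and extend $V,W$ in parallel along it.

The field $\nu(t)=(L_{aV(t)}^*)^{-1}W(t)$ is dual along $c_{aV}$, and its length is greatest at $t=0$. By (3),
$$\langle A^*\nu,Y\rangle=-\tfrac a2\langle R(V,W)\gamma',Y\rangle.$$
This vanishes at $t=0$. By Lemma 2(b) it vanishes for all $t$, so the triple is null.

Now take any null triple and any nonzero $u\in\Pi$.

(1) Since $\mathfrak m_\gamma u\perp\Pi$, the space $L_u(\mathfrak m_\gamma u)+\mathbb RL_uu$ has dimension at most $k-1$. Choose a nonzero vertical vector perpendicular to it. By Proposition 3 its holonomy field is parallel. The radial field $L_uu$ is parallel by Perelman's theorem, so the two fields remain perpendicular.

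(2) Let $|u|<r_0$ and $w\in\Pi$. For $\eta\in\mathfrak m_\gamma$ we have
$$\langle(L_u^*)^{-1}w,\ L_u\eta u\rangle=\langle w,\eta u\rangle=0.$$
As in Proposition 3, the dual field $(L_u^*)^{-1}w$ is therefore a parallel holonomy field. For $w=u^\dagger$ it is perpendicular to $L_uu$, hence tangent to $N_r$. It is then also a parallel holonomy field of $N_r\to\Sigma$.

(3) For $|u|<r_0$, every holonomy field along $c_u$ has the form $L_uz$ with $z$ parallel. Hence
$$L_u^{-1}(L_u^*)^{-1}w=Q(u)^{-1}w$$
is parallel. The expansion of the metric in normal coordinates gives
$$Q(sV)^{-1}W=W+\tfrac{s^2}{3}R(W,V)V+O(s^3).$$
So $R(W,V)V$ is parallel. Interchanging $V$ and $W$ gives the other assertion. ∎

**Proof of Theorem B(1).** If $n=1$, then $\mathfrak m_\gamma=0$. If $k=2$, then $\mathfrak m_\gamma\Pi\perp\Pi$ also forces $\mathfrak m_\gamma=0$. By Proposition 3, all holonomy fields along all horizontal lifts of $\gamma$ are parallel. So the cylinders are flat, and the holonomy maps between fibers along $\gamma$ are isometries. ∎

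**Remark.** Criterion (5) involves the metric of only one fiber. For example, all cylinders of a null triple are flat if a single fiber over $\gamma$ is invariant under the reflection $I_\Pi\oplus(-I_{\Pi^\perp})$. Indeed, $Q(u)$ then preserves $\Pi$ for $u\in\Pi$.

## 4. The counterexamples

We prove Theorem B(2) and B(3) with one construction. Take $\mathbb K=\mathbb C$ for (2) and $\mathbb K=\mathbb H$ for (3). Let $G$ be the group of unit scalars in $\mathbb K$, with Lie algebra $\mathfrak g$. Write
$$\mathbb R^k=\mathbb K^m\oplus\mathbb R^e,\qquad m\ge1,\quad e\in\{0,1\}.$$
Let $G$ act by left multiplication on $\mathbb K^m$ and trivially on $\mathbb R^e$. Call $u=(x,y)$ *free* if $x\ne0$.

### Step 1: a positively curved metric on $\mathbb R^k$

Regard $x$ as a row vector. Consider the vector fields $(x,y)\mapsto(xH,0)$, where $H$ runs through a real basis of the skew-Hermitian matrices. If $e=1$, also include the field $u\mapsto|u|^2(0,1)-yu$.

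These fields are polynomial, $G$-equivariant, and perpendicular to $u$. They span $u^\perp$ at every free point. This follows from the transitivity of $U(m)$ and $Sp(m)$ on spheres, and from the fact that the extra field has last coordinate $|x|^2$.

Let $Z_1,\dots,Z_\ell$ be these fields together with their pairwise sums. At a free point the real matrices $Z_jZ_j^T$ span the symmetric endomorphisms of $u^\perp$. Hence, for free $u$ and nonzero $w,z\in u^\perp$,
$$\langle Z_j(u),w\rangle\langle Z_j(u),z\rangle\ne0\quad\text{for some }j.\tag{6}$$

Choose numbers $1<a_1<\dots<a_\ell<2$. Choose a smooth compactly supported function $\chi\ge0$ that equals $1$ near $0$. Define a metric $g_\varepsilon$ on $\mathbb R^k$ by its inverse matrix:
$$g_\varepsilon^{-1}(u)=(1+|u|^2)I-uu^T+T(u),$$
$$T(u)=\varepsilon\chi(|u|)\sum_j e^{-a_j/|u|}Z_j(u)Z_j(u)^T.$$
For $\varepsilon\ge0$ this is a smooth $G$-invariant metric. For $\varepsilon=0$ it is
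$$g_0=dr^2+\frac{r^2}{1+r^2}\,g_{S^{k-1}},$$
whose radial and tangential curvatures are
$$\frac{3}{(1+r^2)^2}\qquad\text{and}\qquad\frac{3+3r^2+r^4}{(1+r^2)^2}.$$
Both are positive. Since $T$ has compact support, we can fix $\varepsilon>0$ such that $g_\varepsilon$ has positive curvature.

We have $T(u)u=0$ and $T\ge0$. So $g_\varepsilon=dr^2+h_r$ with $h_r\le g_{S^{k-1}}$. In particular, $g_\varepsilon$ is complete and radial lines are geodesics.

### Step 2: the manifold and its soul

Let $G$ act orthogonally on $S^n$ as follows.

* If $G=S^1$, use the Hopf action.
* If $G=Sp(1)$, use the action on $\mathbb R^n\oplus\mathbb R$ given by the irreducible $n$-dimensional real representation of $SO(3)$ plus a trivial line. It has exactly two fixed points on $S^n$.

Give $P=S^n\times G$ the product of the round metrics and the free diagonal left action of $G$. Set
$$M=\big(P\times(\mathbb R^k,g_\varepsilon)\big)/G\cong S^n\times\mathbb R^k.$$
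The quotient metric is complete, and has $\sec\ge0$ by O'Neill's formula.

Put $\rho[q,u]=|u|$ and $D=\operatorname{diam}(P\times S^{k-1})$. By Step 1,
$$|\rho(x)-\rho(x')|\le d(x,x')\le\sqrt{(\rho(x)-\rho(x'))^2+D^2}.$$
So the Busemann function $\lim_{t\to\infty}(t-d(\cdot,c(t)))$ of every ray $c$ equals $\rho$ plus a constant. The Cheeger–Gromoll exhaustion [CG] is therefore by sublevel sets of $\rho$, and the soul is
$$\Sigma=\{\rho=0\}=P/G\cong S^n.$$

The curves $s\mapsto[q,su]$ are geodesics normal to $\Sigma$. Thus $E=P\times_G\mathbb R^k$, the normal exponential map is the identity, and $\pi[q,u]=[q]$.

If $q(t)$ is horizontal in $P$, then $(q',0)$ is perpendicular to $Gq\times\mathbb R^k$. So $[q(t),u]$ is horizontal for $\pi$. The normal connection is therefore the one associated with the horizontal distribution of $P\to\Sigma$.

Let $q(t)$ be a horizontal lift of a geodesic $\gamma$, and use $q(0)$ to identify $E_{\gamma(0)}$ with $\mathbb R^k$. Then $\mathfrak m_\gamma\subset\mathfrak g$. Also, $\mathfrak m_\gamma=0$ exactly when the tensor $A_{q'}$ of $P\to\Sigma$ vanishes along $q$. Applying Lemma 2(a) in $P$ gives
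$$\mathfrak m_\gamma=0\quad\Longrightarrow\quad K_P(q'(t),\zeta q(t))=0\ \text{ for all }t\text{ and all }\zeta\in\mathfrak g.\tag{7}$$

### Step 3: the fiber metrics

**Lemma 4.** *In any fiber of this $M$, let $v$ be a free unit vector and let $w,z\in v^\perp$ be nonzero. Then $\langle Q(rv)w,z\rangle\ne0$ for all sufficiently small $r>0$.*

*Proof.* The fiber over $[q]$ is the base of the Riemannian submersion
$$Gq\times\mathbb R^k\to\mathbb R^k,\qquad(hq,u)\mapsto h^{-1}u.$$
Its differential at $(q,u)$ is $(\eta q,z)\mapsto z-\eta u$. Choose a basis $\eta_i$ of $\mathfrak g$ such that the vectors $\eta_iq$ are orthonormal. Then
$$Q(u)^{-1}=B(u)+T(u),\qquad B(u)=(1+|u|^2)I-uu^T+\sum_i(\eta_iu)(\eta_iu)^T.$$
The matrix $B(u)$ is polynomial in $u$, satisfies $B(u)\ge I$, and preserves $u^\perp$.

At $u=rv$, as $r\to0$,
$$Q=B^{-1}-B^{-1}TB^{-1}+O(e^{-2/r}).$$
Therefore
$$\langle Q(rv)w,z\rangle=f_0(r)-\varepsilon\sum_{j=1}^\ell e^{-a_j/r}f_j(r)+O(e^{-2/r}),$$
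where
$$f_0=\langle B^{-1}w,z\rangle,\qquad f_j=\langle Z_j,B^{-1}w\rangle\langle Z_j,B^{-1}z\rangle.$$
These are rational functions of $r$. By (6), they do not all vanish identically. Take the first of $f_0,f_1,\dots,f_\ell$ that is not identically zero. It has finite order at $r=0$. Since $0<a_1<\dots<a_\ell<2$, its term dominates all later terms and the error. ∎

### Step 4: conclusion

**Proof of Theorem B(2).** Here $G=S^1$. Let $x(t)$ be a unit speed great circle of $S^n$ perpendicular to the Hopf fibers. Then $q(t)=(x(t),1)$ is a horizontal geodesic of $P$. Let $\gamma$ be its projection. Since $K_P(q',iq)>0$, (7) gives $\mathfrak m_\gamma=\mathbb Ri$.

Choose a unit vector $v\in\mathbb C^m$. As $k\ge3$, there is a unit vector $w$ perpendicular to both $v$ and $iv$. The parallel extensions of $v,w$ form a null triple. Its vertical curvature is constant by Theorem A(3).

Lemma 4 gives $\langle Q(rv)w,iv\rangle\ne0$ for all small $r>0$. By (5), $C_r$ is not flat. ∎

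**Proof of Theorem B(3).** Here $G=Sp(1)$. We first show that $\mathfrak m_\gamma\ne0$ for every unit speed geodesic $\gamma$.

Suppose otherwise, and write its horizontal lift as $q=(x,h)$. Both factors of $P$ have positive curvature. So (7) gives
$$x'\wedge\zeta x=0,\qquad h'\wedge\zeta h=0\qquad\text{for all }\zeta\in\mathfrak g.$$
The second equation forces $h'=0$. Hence $x'\ne0$, and horizontality gives $x'\perp\zeta x$. The first equation now gives $\zeta x(t)=0$ for all $\zeta$ and $t$. This is impossible, because $G$ has only two fixed points on $S^n$.

Now take any triple. Since $e\le1$, its plane $\Pi$ contains a free unit vector $v$. Choose $0\ne\eta\in\mathfrak m_\gamma$. Both $v^\dagger$ and $\eta v$ are nonzero and perpendicular to $v$. Lemma 4 gives $\langle Q(rv)v^\dagger,\eta v\rangle\ne0$ for all small $r>0$. By (5), $C_r$ is not flat. ∎

## 5. Totally geodesic flats

Cases (a) and (b) of Theorem C use the equality case of Synge's classical argument. Call a smooth loop *trapped* if it cannot be joined to a shorter loop by a homotopy through smooth loops no longer than itself. By first variation, a trapped unit speed loop is a closed geodesic.

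**Lemma 5.** *Let $N$ be compact with $\sec\ge0$. Let $c$ be a trapped unit speed loop with a periodic parallel unit normal field $Z$. Then $\Phi(s,t)=\exp_{c(s)}tZ(s)$ is a totally geodesic isometric immersion of $\mathbb R^2$.*

*Proof.* By Lemma 1, $|\partial_s\Phi|\le1$ for $|t|\le\delta$, where $\delta$ depends only on $N$. Since $c$ is trapped, equality holds everywhere. Lemma 1 then gives $\nabla_t\partial_s\Phi=0$.

Each loop $\Phi(\cdot,t)$ with $|t|\le\delta$ is again trapped and of unit speed, so $\nabla_s\partial_s\Phi=0$. Along this loop, $\partial_t\Phi$ is a periodic parallel unit normal field. We may therefore repeat the argument from $t=\pm\delta$, and so on. Thus $\partial_s\Phi$ and $\partial_t\Phi$ are orthonormal and parallel on all of $\mathbb R^2$. ∎

We also use the fact that an orthogonal map of $\mathbb R^d$ with determinant $(-1)^{d+1}$ fixes a nonzero vector.

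**Proof of Theorem C(a).** Let $\iota$ be the injectivity radius of $\Sigma$. Take $r$ so small that all circles $F_p(r)$ have length less than $\iota$.

A Lipschitz loop $c$ in $N_r$ of length less than $\iota$ projects into the ball of radius $\iota/2$ about $\pi(c(0))$. Radial parallel transport trivializes the circle bundle over this ball. This defines an absolute winding number for $c$, which is locally constant in the uniform topology.

The fibers have winding number one. By Arzelà–Ascoli, there is a shortest loop among those of length less than $\iota$ and winding number one. It is a nonconstant trapped closed geodesic. It lies in the product of a ball and a circle, so parallel transport around it preserves orientation. Its normal space has odd dimension $n$, so it has a periodic parallel unit normal field. Apply Lemma 5. ∎

**Proof of Theorem C(b).** The antipodal map covers the identity of $\Sigma$, preserves the horizontal distribution, and is isometric on fibers. It is therefore a free isometric involution of $N_r$.

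The quotient $\bar N$ is an $\mathbb{RP}^{k-1}$-bundle over $\Sigma$. A projective line in a fiber is noncontractible in $\bar N$, because its lift to $N_r$ does not close up. Let $c$ be a shortest loop in its free homotopy class. Then $c$ is trapped.

Over a fiber, $T\bar N$ is the sum of $T\mathbb{RP}^{k-1}$ and a trivial bundle. So parallel transport around $c$ has determinant $(-1)^k$. The normal space of $c$ has dimension $d=n+k-2$. Since $n$ is odd, $(-1)^k=(-1)^{d+1}$. Apply Lemma 5 and lift the resulting flat to $N_r$. ∎

**Proof of Theorem C(c).** We work with the submersion $N_r\to\Sigma$. Let $\mathfrak h_p\subset\mathfrak{so}(E_p)$ be the normal holonomy algebra. It contains all the operators $R(X,Y)|_{E_p}$. For $w\in T_{\exp u}F_p(r)$, define $\mu(w)\in\mathfrak h_p^*$ by
$$\mu(w)(\eta)=\langle w,L_u\eta u\rangle.$$
This map has three properties.

* Along a dual field, $\mu$ is parallel transported, by (4).
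* Along a geodesic $c$ of $F_p(r)$, $\mu(c')$ is constant, since $\mathfrak h_p$ acts by Killing fields.
* By (3), $\langle A_X^*w,Y\rangle=-\tfrac12\mu(w)(R(X,Y))$.

Call a nonzero vertical vector $w$ *maximal* if every dual field starting at $w$ along a horizontal geodesic has length at most $|w|$. We claim that some fiber has a geodesic $c$ all of whose velocity vectors are maximal.

If $\mu(w)=0$ for some $w\ne0$, take $c'(0)=w$. Then $\mu(c')\equiv0$. By Lemma 2(a), all the relevant dual fields are parallel, so the claim holds.

Otherwise the set $\{w:|\mu(w)|=1\}$ is compact, where we use the norm induced by the trace form. This set is invariant under dual transport and under the geodesic flows of the fibers. Take $c'(0)$ to be a longest vector in it. Every $c'(s)$ is then also a longest vector, so the claim holds again.

Rescale $c$ to unit speed. Maximality gives $\langle S_Yc',c'\rangle=0$ for every horizontal $Y$. Hence $c$ is a geodesic of $N_r$.

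The skew form $\mu(c'(s))(R(\cdot,\cdot))$ on $T_p\Sigma$ is independent of $s$. As $n$ is odd, its kernel contains a unit vector $X$. Let $\Phi(s,\cdot)$ be the horizontal lift of $t\mapsto\exp_p(tX)$ starting at $c(s)$.

By Lemma 2(b), the holonomy field $\partial_s\Phi$ is parallel in $t$. The Jacobi equation gives $K(\partial_t\Phi,\partial_s\Phi)=0$. So by (1),
$$\nabla_t\nabla_s\partial_s\Phi=\nabla_s\nabla_t\partial_s\Phi+R(\partial_t\Phi,\partial_s\Phi)\partial_s\Phi=0.$$
Since $\nabla_s\partial_s\Phi$ vanishes at $t=0$, it vanishes everywhere. Thus $\partial_s\Phi$ and $\partial_t\Phi$ are orthonormal and parallel, and $\Phi$ is the required immersion. ∎

If the fibers are rotationally symmetric, the geodesic $c$ is a great circle. The flat just constructed is then a cylinder $C_r$.

Two questions are not settled here. One is whether $N_r$, for odd $n$ and small $r$, always contains a totally geodesic flat. The other is whether Theorem B(3) holds in the remaining codimensions $k\ge3$.

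## References

[CG] J. Cheeger and D. Gromoll, *On the structure of complete manifolds of nonnegative curvature*, Ann. of Math. 96 (1972), 413–443.

[CGS] L. F. Cavenaghi, L. Grama and L. D. Sperança, *Fatness and positive curvatures on Riemannian submersions*, arXiv:2207.10749.

[GW] L. Guijarro and G. Walschap, *The metric projection onto the soul*, Trans. Amer. Math. Soc. 352 (2000), 55–69.

[LP] X. Li and P. Petersen, *Positive sectional curvature on $S^7\times S^7$ and Riemannian submersions onto a factor*, arXiv:2612.08416.

[P] G. Perelman, *Proof of the soul conjecture of Cheeger and Gromoll*, J. Differential Geom. 40 (1994), 209–212.

[S1] L. D. Sperança, *On Riemannian foliations over positively curved manifolds*, arXiv:1602.01046.

[S2] L. D. Sperança, *An intrinsic curvature condition for submersions over Riemannian manifolds*, arXiv:1706.09211.

[T] K. Tapp, *Rigidity for odd-dimensional souls*, Geom. Topol. 16 (2012), 957–962; arXiv:1109.5150.

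[W] B. Wilking, *A duality theorem for Riemannian foliations in nonnegative sectional curvature*, Geom. Funct. Anal. 17 (2007), 1297–1320; arXiv:math/0606190.
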